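\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\av}[1]{\langle #1\rangle}
\title{\large\bf Self Dual Solutions and Spinning Charged Black Holes in\\
2+1 Dimensional Einstein-Maxwell-Dilaton Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the local classification of solutions with a self dual
electromagnetic field in 2+1 dimensional Einstein-Maxwell-Dilaton gravity with
an exponential potential. No symmetry is assumed. For generic couplings every
solution is a wave on a domain wall, and the known spinning naked
singularities are a special case. For special couplings there are exactly six
further families. One of them contains spinning charged black holes, whose
mass and angular momentum are finite at each advanced time. These black holes
grow, and we show that a charged self dual black hole can never be stationary.
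\end{abstract}

\section{Introduction}

Since the black hole of Ba\~nados {\it et al.} \cite{btz} (BTZ), gravity in
2+1 dimensions has served as a testing ground for questions which are hard in
higher dimensions. One of these is how charge and rotation can be combined. A
much used simplification is to give the electric and magnetic fields equal
magnitudes, so that $F^2=F_{\mu\nu}F^{\mu\nu}=0$. A non-zero field with this
property is called self dual, or null.

In Einstein-Maxwell theory, stationary self dual solutions were found by
Cl\'ement \cite{clem1}, Kamata and Koikawa \cite{kam}, and Cataldo and Salgado
\cite{cat}. Their mass and angular momentum diverge \cite{chan,clem2}, and
they have no horizon \cite{clem2}. Maeda and Podolsk\'y \cite{maeda} showed
that a parallelly propagated curvature singularity takes the place of the
extreme BTZ horizon. Without symmetry assumptions, the field equations were
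integrated for pure radiation by Podolsk\'y {\it et al.} \cite{psm}, and for a
Maxwell field by Podolsk\'y and Papaj\v{c}\'{\i}k \cite{pp}. None of these
works includes a dilaton coupled to the Maxwell field.

With a dilaton, and with $16\pi G=1$, the action is
\begin{equation}\label{action}
I=\int d^3x\sqrt{|g|}\left[R-V-\frac{\gamma}{2}(\nabla\phi)^2-ZF^2\right];
\qquad V=2\Lambda e^{\beta\phi},\quad Z=e^{-4\alpha\phi}.
\end{equation}
We take $\gamma>0$ and leave $\alpha$, $\beta$ and $\Lambda$ arbitrary. Chan
and Mann \cite{cm} found static charged and spinning neutral black holes of
this theory. Rotating charged solutions were generated from static ones by
Chen \cite{chen} and by Garc\'{\i}a-D\'{\i}az and Guti\'errez-Cano
\cite{garcia}, and other potentials were treated by Karakasis {\it et al.}
\cite{kara}. The work closest to ours is that of Fernando \cite{fer}, who
imposed self duality together with stationarity and circular symmetry. There
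the dilaton makes the mass and angular momentum finite, but the solutions have
naked singularities.

Our purpose is to determine all self dual solutions of the action
(\ref{action}), and to decide whether a charged one can be a black hole. In
section 2 we reduce the field equations with no assumption other than $F^2=0$,
and treat the case in which the null rays of $F$ do not expand. This case
contains the solutions of \cite{fer}. In section 3 we find the couplings which
allow expanding rays, and list all such solutions. In section 4 we build
spinning charged black holes from one of them, and obtain their causal
structure, mass and angular momentum. Section 5 contains the conclusions.

\section{General Solutions}

Let $\Psi=Z*\!F$. For a self dual field this one-form is null, and the field
equations are
\begin{equation}\label{ein}
R_{\mu\nu}=\frac{\gamma}{2}\nabla_\mu\phi\nabla_\nu\phi+Vg_{\mu\nu}
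+\frac{2}{Z}\Psi_\mu\Psi_\nu ,
\end{equation}
\begin{equation}\label{mat}
\gamma\nabla^\mu\nabla_\mu\phi=\beta V;\qquad d\Psi=0;\qquad dF=0 .
\end{equation}
The electric charge enclosed by a closed curve is
$Q_e=\frac{1}{2\pi}\oint\Psi$.

Sections 2 and 3 are local. The fields are smooth and $F\neq0$. Whenever we
distinguish cases, the function concerned is taken to vanish either nowhere or
identically. The classification therefore holds near every point of an open
dense set. Coordinates used as subscripts on functions denote partial
derivatives.

\subsection{Adapted Coordinates}

Since $\Psi$ is closed and null, $\Psi=Q(u)du$ with $Q\neq0$ and $u$ a null
coordinate. We keep the freedom to reparametrize $u$. The vector $k=-\nabla u$
is tangent to null geodesics. Let $\tilde\rho$ be their affine parameter, and
let $x$ be constant along them. For a suitable orientation,
\begin{equation}
ds^2=-2du\,d\tilde\rho-\tilde f du^2+P^2(dx+\tilde w\,du)^2;\qquad
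F=\frac{QP}{Z}\,du\wedge dx .
\end{equation}
The equation $dF=0$ says that $P/Z$ does not depend on $\tilde\rho$. By a
change $x\to x'(u,x)$ we set $P=Z$. The $kk$ component of equation(\ref{ein})
is
\begin{equation}\label{ray}
P_{\tilde\rho\tilde\rho}=-\frac{\gamma}{2}\,\phi_{\tilde\rho}^2\,P .
\end{equation}

If $P_{\tilde\rho}=0$ the rays do not expand. This is always so when
$\alpha=0$. Then $\phi=\phi(u,x)$, and a further change of $x$ gives $P=1$.

If $P_{\tilde\rho}\neq0$ then $\alpha\neq0$, and we define
\begin{equation}
c=\frac{\gamma}{32\alpha^2}>0;\qquad p=\frac{\beta}{4\alpha};\qquad r=P=Z .
\end{equation}
Equation(\ref{ray}) now says that $\rho=r^{c+1}/(c+1)$ is a linear function of
$\tilde\rho$, with coefficients depending on $u$ and $x$. We use $\rho$ as a
coordinate.

In both cases the metric takes the form
\begin{equation}\label{gen}
ds^2=-N(2du\,d\rho+f\,du^2)+P^2(dx+w\,du)^2;\qquad N=N(u,x),\quad P=P(\rho),
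\end{equation}
where $f$ and $w$ depend on all three coordinates. Reversing $u$ if necessary,
we have $N>0$.

\subsection{The Ricci Tensor}

We use the triad
\begin{equation}
k=\frac{1}{N}\partial_\rho;\qquad m=\frac{1}{P}\partial_x;\qquad
l=\D-\frac{f}{2}\partial_\rho;\qquad \D=\partial_u-w\,\partial_x ,
\end{equation}
whose non-zero products are $k\cdot l=-1$ and $m\cdot m=1$. The commutators
are
$$
[k,m]=(\tau+\varpi)k-\Theta m;\qquad [k,l]=bk-(\tau-\varpi)m;\qquad
[m,l]=\mu m-\nu k ,
$$
where
$$
\Theta=\frac{P_\rho}{NP};\qquad \tau+\varpi=\frac{N_x}{NP};\qquad
\tau-\varpi=\frac{Pw_\rho}{N};
$$
$$
b=\frac{\D N}{N}-\frac{f_\rho}{2};\qquad \mu=-w_x-\frac{fP_\rho}{2P};\qquad
\nu=\frac{Nf_x}{2P}.
$$
The connection is $\nabla k=Am-Bk$, $\nabla l=Cm+Bl$, $\nabla m=Al+Ck$. The
one-forms $A$, $B$ and $C$ take the values $(0,\Theta,\tau)$, $(0,\tau,b)$ and
$(\varpi,\mu,\nu)$ on $(k,m,l)$. From the curvature forms $dA+B\wedge A$,
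$dB+A\wedge C$ and $dC-B\wedge C$ one finds
\begin{equation}\label{ricci}
\begin{aligned}
R_{kk}&=-k(\Theta)-\Theta^2,\\
R_{km}&=-k(\tau)-\Theta(\tau-\varpi),\\
R_{mm}&=2\left[l(\Theta)-m(\tau)+\Theta(\mu+b)-\tau^2\right],\\
R_{kl}&=-\tfrac12R_{mm}-k(b)-\tau^2+2\tau\varpi,\\
R_{ml}&=k(\nu)-l(\varpi)+(\tau-\varpi)\mu,\\
R_{ll}&=m(\nu)-l(\mu)-(\tau-\varpi)\nu-\mu^2+b\mu .
\end{aligned}
\end{equation}
The Maxwell field enters equation(\ref{ein}) only through a term $2Q^2/Z$ in
the $ll$ component.

\subsection{Non-expanding Solutions}

Here $P=1$, and at first $N=1$. The $km$ equation gives $w=w_1\rho+w_2$, with
$w_1$ and $w_2$ functions of $u$ and $x$. We remove $w$ by the substitution
$\rho\to N\rho+\rho_0$, where $N_x=w_1N$ and $\rho_{0x}=w_1\rho_0+w_2$. Then
$\Theta=\mu=0$ and $\tau=\varpi=N_x/2N$.

The $kl$ equation shows that $f_{\rho\rho}$ is independent of $\rho$. The $ml$
equation is $f_{\rho x}=2\tau_u+\gamma\phi_u\phi_x$, so $f_{\rho\rho}$ is also
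independent of $x$. Hence
\begin{equation}\label{kundt}
ds^2=dx^2-N\left[2du\,d\rho+(\epsilon\rho^2+f_1\rho+f_0)du^2\right];\qquad
F=\frac{Q}{Z}\,du\wedge dx ,
\end{equation}
where $\epsilon=\epsilon(u)$, and $N,\phi,f_1,f_0$ depend on $u$ and $x$. The
$mm$, $kl$ and dilaton equations become
\begin{equation}\label{wall}
\begin{gathered}
\tau_x=\frac{\epsilon}{N}-\frac{\gamma}{2}\phi_x^2;\qquad
\gamma(N\phi_x)_x=\beta NV;\\
{\cal C}\equiv\tau^2+\frac{\epsilon}{N}-\frac{\gamma}{4}\phi_x^2+\frac V2=0 .
\end{gathered}
\end{equation}
For each $u$ these are the ordinary differential equations of a neutral domain
wall with slices of constant curvature. The first two imply ${\cal C}_x=0$, so
the third only restricts their initial data. The $ml$ and $ll$ equations give
\begin{equation}\label{quad}
f_{1x}=2\tau_u+\gamma\phi_u\phi_x;\qquad
(Nf_{0x})_x=\gamma\phi_u^2+\frac{4Q^2}{Z},
\end{equation}
together with $(Nf_{1x})_x=0$. This last condition holds automatically,
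because equations(\ref{wall}) and (\ref{quad}) give
$$
\frac{(Nf_{1x})_x}{N}=4\tau\tau_u+2\left(\frac{\epsilon}{N}\right)_u
-\gamma\phi_x\phi_{xu}+\beta V\phi_u=2\,{\cal C}_u=0 .
$$

Thus the general non-expanding solution is obtained by choosing any $Q(u)$ and
any smooth one parameter family of domain walls (\ref{wall}), and then doing
the integrals (\ref{quad}). If the wall does not depend on $u$ and
$\epsilon=f_1=0$, this is a travelling wave of the type studied by Garfinkle
and Vachaspati \cite{gv}.

For $\epsilon=0$ the walls are elementary for all couplings, as in the
corresponding cosmological problem \cite{russo}. At fixed $u$ put $dX=dx/N$
and $\chi=2\ln N+\beta\phi$. Then
\begin{equation}
(\ln N)_{XX}=-4\Lambda e^{\chi};\qquad
\phi_{XX}=\frac{2\Lambda\beta}{\gamma}e^{\chi}.
\end{equation}
So $\chi$ obeys Liouville's equation
$\chi_{XX}=2\Lambda(\beta^2/\gamma-4)e^\chi$, and $\beta\ln N+2\gamma\phi$ is
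linear in $X$.

The metrics of \cite{fer} can be written as $dx^2+2N\,dt\,du+K^2du^2$, with
$u=\theta-|\Lambda|^{1/2}t$ and $N\propto e^{-2\gamma\phi/\beta}$. They are
the members of (\ref{kundt}) with $\rho=-t$ for which $\epsilon=f_1=0$,
nothing depends on $u$, and the slope of $\beta\ln N+2\gamma\phi$ is zero.

\subsection{Equations for the Expanding Solutions}

With $d\rho=r^cdr$ and $f=r^cy$, the fields are
\begin{equation}\label{rt}
\begin{gathered}
ds^2=-Nr^c(2du\,dr+y\,du^2)+r^2(dx+w\,du)^2;\\
e^{-4\alpha\phi}=r;\qquad F=Q(u)\,du\wedge dx ,
\end{gathered}
\end{equation}
and $V=2\Lambda r^{-p}$. The Maxwell and $kk$ equations hold already. This
form is preserved by
\begin{equation}\label{gauge}
u\to u'(u);\qquad x\to\pm x+x_0(u),
\end{equation}
and the first of these multiplies $N$ by an arbitrary positive function of
$u$. So if $N_x=0$ we may take $N=1$, and if $N_{xx}=0\neq N_x$ we may take
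$N=x$.

The $km$ equation integrates to $\varpi=-j/2r^2$ with $j=j(u,x)$, that is,
\begin{equation}\label{wr}
w_r=N_x\,r^{c-2}+Nj\,r^{c-3}.
\end{equation}
The dilaton equation is
\begin{equation}\label{yr}
y_r=-w_x-\frac{p\Lambda}{c}N r^{c+1-p}.
\end{equation}
The $mm$ equation is
$$
-\frac{y_r+2w_x}{Nr^{c+1}}-\frac{2N_{xx}}{Nr^2}-\frac{Nj_x+2jN_x}{Nr^3}
-\frac{j^2}{2r^4}=2\Lambda r^{-p},
$$
and on eliminating $y_r$ it becomes
\begin{equation}\label{wx}
\begin{aligned}
w_x={}&-\frac{\Lambda}{c}(2c-p)Nr^{c+1-p}-2N_{xx}r^{c-1}\\
&-(Nj_x+2jN_x)r^{c-2}-\tfrac12Nj^2r^{c-3}.
\end{aligned}
\end{equation}
To write the $ml$ and $ll$ equations, let
\begin{equation}
\Xi=ry_r+(c-2)y-2rw_x;\qquad \Upsilon=\frac{y+2rw_x}{N}.
\end{equation}
After multiplication by $2r^2$ and $2r$ respectively, they read
\begin{equation}\label{ml}
\Xi_x+N\Upsilon_x+\D j-2jw_x=0,
\end{equation}
\begin{equation}\label{ll}
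r^{c-1}(Ny_{xx}-yN_{xx})-r^{c-2}(Njy)_x+N\D\Upsilon+w_x\Xi=4Q^2 .
\end{equation}

The Bianchi identity simplifies what remains, as in the method of Bondi
{\it et al.} \cite{bondi}. Let $E$ be the difference of the two sides of
equation(\ref{ein}). When equations(\ref{wr})--(\ref{wx}) hold, the tensor
$$
E-\tfrac12 g\,{\rm tr}E=E_{kl}\,m\otimes m-E_{ml}(k\otimes m+m\otimes k)
+E_{ll}\,k\otimes k
$$
has zero divergence. Contracting the divergence with $k$ gives
$\Theta E_{kl}=0$, so the $kl$ equation holds. Contracting with $m$ then gives
$(r^2E_{ml})_r=0$. Once $E_{ml}=0$, contracting with $l$ gives
$(rE_{ll})_r=0$. All functions below are finite sums of powers of $r$ and
$\ln r$. It is therefore necessary and sufficient to impose the $r^0$ terms of
equations(\ref{ml}) and (\ref{ll}).

\section{Restrictions on the Coupling Constants}

In this section we solve equations(\ref{wr})--(\ref{ll}).
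Equations(\ref{wr}) and (\ref{wx}) are compatible if and only if
\begin{equation}\label{master}
\begin{aligned}
&\frac{\Lambda}{c}(2c-p)(c+1-p)\frac{N}{r^{p}}+(2c-1)\frac{N_{xx}}{r^2}\\
&\qquad+\frac{(c-1)Nj_x+(2c-3)jN_x}{r^3}+(c-3)\frac{Nj^2}{2r^4}=0 .
\end{aligned}
\end{equation}
Different powers of $r$ must cancel separately. To treat several values of $p$
together, let $\Lambda_n$ equal $\Lambda$ if $p=n$ and zero otherwise, and put
\begin{equation}
\sigma=\frac{1-c}{c}\,\Lambda_{c+1};\qquad
h(r)=\frac{r^{2-c}}{2-c}\quad(c\neq2),\qquad h(r)=\ln r\quad(c=2).
\end{equation}
The $r^0$ terms of $w$ and $y$ are denoted by $w_0(u,x)$ and $-M(u,x)$, and
$\D_0=\partial_u-w_0\partial_x$. The symbols $M_0$, $M_1$, $j_0$ and $W$ stand
for functions of $u$ alone.

\subsection{The Case $j=0$}

First let $c=1$. Equation(\ref{master}) requires $\Lambda=0$ or $p=2$, and
$N_{xx}=0$. Then $w_x=0$, $y=-2\Lambda Nr-M$ and $\Xi=M$.
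Equation(\ref{ml}) becomes $MN_x=0$. If $M=0$, equation(\ref{ll}) gives $Q=0$.
Hence $N_x=0$, and by (\ref{gauge}) we set $N=1$ and $w=0$.
Equation(\ref{ll}) is then $M_u+M_{xx}=-4Q^2$. This belongs to family I of the
list in section 3.4.

Now let $c\neq1$, so that $2c$, $c+1$ and $2$ are distinct. Put
$\lambda=N_{xx}/N$. Equation(\ref{master}) requires $\Lambda=0$ or
$p\in\{2c,c+1,2\}$, and
\begin{equation}\label{lam}
(2c-1)\lambda=-\frac{2(c-1)^2}{c}\Lambda_2 .
\end{equation}
So $\lambda$ is constant if $c\neq\frac12$. If $c=\frac12$ it is unrestricted,
and $\Lambda_2=0$. Equations(\ref{wr})--(\ref{wx}) give
\begin{equation}\label{wy}
\begin{gathered}
w=w_0+\frac{N_xr^{c-1}}{c-1};\qquad w_{0x}=\sigma N;\\
y=N\left[\frac{2\sigma r}{c-1}+\frac{\lambda r^c}{(c-1)^2}
-2\Lambda_{2c}h\right]-M .
\end{gathered}
\end{equation}
It follows that $\Xi=-(c-2)M-\zeta N$, where $\zeta=2\Lambda$ if $(c,p)=(2,4)$
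and $\zeta=0$ otherwise. By equation(\ref{lam}), $\Upsilon+M/N$ depends on $r$
only. Since $\sigma\zeta=0$, equations(\ref{ml}) and (\ref{ll}) reduce to
\begin{equation}\label{A}
(c-1)M_x-\frac{N_x}{N}M+\zeta N_x=0,
\end{equation}
\begin{equation}\label{B}
N\D_0\!\left(\frac MN\right)+(c-2)\sigma NM-4(NN_{xxxx}-N_{xx}^2)=-4Q^2 .
\end{equation}
The last bracket arises from the term
$r^{2c-1}(NN_{xxxx}-N_{xx}^2)/(c-1)^2$ in equation(\ref{ll}). It vanishes when
$\lambda$ is constant, so it is present only for $c=\frac12$.

If $N=1$, then $\lambda=\Lambda_2=0$ and $M=M(u)$, and a shift of $x$ gives
$w=\sigma x$. These are families I and II. For $N_x\neq0$ there are three
possibilities.

(a) Let $c=2$. Equation(\ref{A}) gives $M=N(M_0-\zeta\ln N)$, and
equation(\ref{B}) becomes $NM_{0u}-\zeta\D_0N=-4Q^2$. For $\zeta=0$ this
contradicts $N_x\neq0$. Hence $p=4$, $\Lambda\neq0$ and $\lambda=\sigma=0$.
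With $N=x$ we find that $M_0$ is constant and $w_0=-2Q^2/\Lambda$. This is
family III.

(b) Let $c=\frac12$. Equation(\ref{A}) gives $M=M_0N^{-2}$, and
equation(\ref{B}) is an equation for $N$. This is family IV.

(c) For any other $c$, put $q=(c-2)/(c-1)$, and note that $q\notin\{0,1,2\}$.
Equation(\ref{A}) gives $M=M_0N^{1-q}$, and equation(\ref{B}) becomes
\begin{equation}\label{no}
NM_{0u}-qM_0\D_0N+(c-2)\sigma M_0N^2=-4Q^2N^q .
\end{equation}
If $\lambda=0$ we take $N=x$. The left side is then a polynomial in $x$ of
degree at most two, and the right side is not. If $\lambda\neq0$, then
$\sigma=0$ and $w_0=w_0(u)$. The left side is annihilated by
$\partial_x^2-\lambda$, and hence so is $N^q$. This gives
$qN_x^2=-\lambda N^2$, so $N\propto e^{\kappa x}$ with a constant
$\kappa\neq0$. The two sides of equation(\ref{no}) are now proportional to
$e^{\kappa x}$ and $e^{q\kappa x}$, which is impossible. There are no
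solutions in case (c).

\subsection{The Case $j\neq0$, $c\neq3$}

The last term of equation(\ref{master}) can cancel only against the first.
Hence $p=4$ and
\begin{equation}\label{j2}
j^2=\frac{4\Lambda(2-c)}{c}.
\end{equation}
In particular $j$ is constant and $c\neq2$. The other terms give
$(2c-3)N_x=0$ and $(2c-1)N_{xx}=0$.

For $N=1$ we remove $w_0$ by a shift of $x$, and find
\begin{equation}\label{five}
w=\frac{jr^{c-2}}{c-2};\qquad y=\frac{j^2r^{c-2}}{(c-2)^2}-M .
\end{equation}
Equation(\ref{ml}) is $(c-1)M_x=0$, and equation(\ref{ll}) is then
$M_u+M_{xx}=-4Q^2$. This is family V.

The only other possibility is $c=\frac32$ with $N=x$. Then
$$
w=W+2r^{1/2}-2jxr^{-1/2};\qquad y=4jr^{1/2}+4j^2xr^{-1/2}-M;
$$
$$
\Xi=4jr^{1/2}-4j^2xr^{-1/2}+\frac M2;\qquad
\Upsilon=4j^2r^{-1/2}-\frac Mx .
$$
Equation(\ref{ml}) gives $M=M_0x^2$, and equation(\ref{ll}) gives
$$
-12j^2+M_0Wx-M_{0u}x^2=4Q^2 .
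$$
The terms independent of $x$ have opposite signs, so there is no solution.

\subsection{The Case $j\neq0$, $c=3$}

Equation(\ref{master}) requires $\Lambda=0$ or $p\in\{2,3,4,6\}$, and
\begin{equation}\label{c3}
N_{xx}=-\frac{8}{15}\Lambda_2N;\qquad 2j_x+3j\frac{N_x}{N}=-\Lambda_3 .
\end{equation}
Equations(\ref{wr})--(\ref{wx}) give
$$
w=w_0+Njr+\tfrac12N_xr^2;\qquad w_{0x}=N(\sigma-\tfrac12j^2);
$$
$$
y=\frac{2\Lambda_6N}{r}-M+N(\sigma+\tfrac12j^2)r+\dots
$$
The omitted terms are proportional to $r^2$ and $r^3$, and vanish if
$N_x=j_x=0$. The $r^0$ terms of equations(\ref{ml}) and (\ref{ll}) are
\begin{equation}\label{A3}
2M_x-\frac{N_x}{N}M=\D_0j-2jw_{0x},
\end{equation}
\begin{equation}\label{B3}
N\D_0\!\left(\frac MN\right)+Mw_{0x}+2\Lambda_6(N^2j)_x=-4Q^2 .
\end{equation}

(a) Let $N=1$ and $\Lambda_3=0$. Then $j=j(u)$, and a shift of $x$ gives
$w_0=sx$ with $s=\sigma-j^2/2$. Equation(\ref{A3}) gives $M=M_0+M_1x$ with
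$2M_1=j_u-2sj$. Equation(\ref{B3}) says that $M_1$ is constant and
$M_{0u}+sM_0=-4Q^2$. This is family VI.

(b) Let $N=1$ and $\Lambda_3\neq0$. After a shift, $j=\kappa x$ with
$\kappa=-\Lambda/2$. Then $w_0=W-\kappa^2x^3/6$, and $M$ is a polynomial in
$x$ with leading term $7\kappa^3x^4/48$. The left side of equation(\ref{B3})
has leading term $7\kappa^5x^6/288$, so there is no solution.

(c) Let $N_x\neq0$. By (\ref{gauge}) and (\ref{c3}) we can make $N$
independent of $u$. It is then $x$, or a trigonometric, hyperbolic or
exponential function of $x$. The solution for $j$ is
$$
j=j_0N^{-3/2}+\kappa N;\qquad \kappa=-\Lambda_3/5,
$$
where $N=x$ if $\kappa\neq0$.

Suppose that $j_0\neq0$. The functions $w_0$ and $M$ are finite sums of
iterated integrals of powers of $N$, multiplied by powers of $N$ and by
functions of $u$. Equation(\ref{B3}) can therefore be continued analytically
in $x$. We let $N\to0$, either at a simple and possibly complex zero ($n=1$),
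or along the real axis when $N$ is an exponential ($n=2$). To leading order,
$$
w_{0x}\simeq-\frac{j_0^2}{2N^2};\qquad N_xw_0\simeq\frac{j_0^2}{2nN}.
$$
Equation(\ref{A3}) shows that $M$ grows as $N^{-n-3/2}$, with a non-zero
coefficient fixed by
$$
-(2n+4)\frac{N_x}{N}M\simeq\left(1+\frac{3}{4n}\right)j_0^3N^{-7/2}.
$$
The left side of equation(\ref{B3}) then behaves as $5j_0^2M/(4nN^2)$ and
diverges, while the right side is independent of $x$. Hence $j_0=0$.

It remains to consider $N=x$ and $j=\kappa x$. Here $w_0=W-\kappa^2x^4/8$, and
equation(\ref{A3}) gives $M=-\kappa xw_0+M_0x^{1/2}$. The left side of
equation(\ref{B3}) is $-\kappa W_ux$ plus half-odd powers of $x$. It has no
constant term, which contradicts $Q\neq0$. There are no solutions in case (c).

\subsection{The Complete List}

All cases have now been examined. {\it Near every point of an open dense set,
a self dual solution of the action (\ref{action}) is either a non-expanding
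solution (\ref{kundt})--(\ref{quad}), or has the form (\ref{rt}) and belongs
to one of the six families below. Conversely, all of these are solutions.}

\begin{itemize}
\item[I.] For $\Lambda=0$ or $p=2c$: \ $N=1$, $w=0$, $y=-2\Lambda h(r)-M$,
where
\begin{equation}\label{heat}
M_u+M_{xx}=-4Q^2;\qquad (c-1)M_x=0 .
\end{equation}

\item[II.] For $\Lambda\neq0$, $p=c+1$, $c\neq1$: \ $N=1$, $w=\sigma x$, and
$$
y=-\frac{2\Lambda r}{c}-M(u);\qquad M_u+(c-2)\sigma M=-4Q^2 .
$$

\item[III.] For $\Lambda\neq0$, $c=2$, $p=4$, with $M_0$ constant:
$$
N=x;\qquad w=r-\frac{2Q^2}{\Lambda};\qquad
y=-x\left(M_0+2\Lambda\ln\frac rx\right).
$$

\item[IV.] For $c=\frac12$, with $\Lambda=0$ or $p\in\{1,\frac32\}$: \ $w$ and
$y$ are given by equation(\ref{wy}) with $\lambda=N_{xx}/N$ and
$M=M_0N^{-2}$, where $N_x\neq0$ and
$$
4(NN_{xxxx}-N_{xx}^2)-N\D_0\!\left(\frac{M_0}{N^3}\right)
+\frac{3\sigma M_0}{2N}=4Q^2 .
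$$

\item[V.] For $p=4$, $c\neq3$, $\Lambda(2-c)>0$: \ $N=1$, and $w$ and $y$ are
given by equations(\ref{j2}) and (\ref{five}), with $M$ subject to
equation(\ref{heat}).

\item[VI.] For $c=3$, with $\Lambda=0$ or $p\in\{4,6\}$: \ $N=1$, and
$$
w=sx+jr;\qquad
y=\frac{2\Lambda_6}{r}-M_0-M_1x+(\sigma+\tfrac12j^2)r .
$$
Here $j=j(u)\neq0$, $s=\sigma-j^2/2$, $M_1$ is constant, and
$$
j_u=2sj+2M_1;\qquad M_{0u}+sM_0=-4Q^2 .
$$
\end{itemize}

In particular, for $\Lambda\neq0$ an expanding solution exists if and only if
$\alpha\neq0$ and at least one of the following holds:
\begin{equation}
\begin{gathered}
4\alpha\beta=\gamma;\qquad 8\alpha\beta=\gamma+32\alpha^2;\\
\beta=16\alpha\quad\mbox{with}\quad\Lambda(64\alpha^2-\gamma)>0 .
\end{gathered}
\end{equation}
None of these holds at the string values $\gamma=8$, $\beta=4$, $\alpha=1$.
For that theory with $\Lambda\neq0$, section 2.3 gives every self dual
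solution.

Part of the list has known relatives. For $c=\frac12$ and $\sigma=0$, families
I and IV are circle reductions of 3+1 dimensional Robinson-Trautman solutions
with a null Maxwell field \cite{exact}. Family I is then the planar Vaidya
solution used by Horowitz {\it et al.} \cite{his}. Second order parabolic
equations like (\ref{heat}) also occur for Robinson-Trautman metrics with a
scalar field \cite{nt}, and for black strings in the limit of many dimensions
\cite{est}.

\section{Black Holes with Finite Mass and Finite Angular Momentum}

Since $\Psi=Q\,du$, a closed curve encloses charge only if $u$ advances along
it. Identifications which mix time and angle are the usual way to make a
static solution rotate \cite{clem2}. They fail for a Vaidya metric, because a
monotonic $M(u)$ is not periodic. For $c=1$, however, equation(\ref{heat})
allows $M$ to depend on $x$, and this can compensate for the change in $u$.

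We therefore take family I with
\begin{equation}\label{coup}
\gamma=32\alpha^2;\qquad \beta=8\alpha;\qquad \Lambda<0 .
\end{equation}
With the normalization $\gamma=8$ this is $\beta=4$, $\alpha=\frac12$. It is
the low energy string action with a vector field whose kinetic term has no
dilaton factor in the string frame, as for a Ramond-Ramond field. By shifting
$\phi$ and rescaling $F$ we set $2\Lambda=-1$. With $v=-u$, and a sign
absorbed in $Q$,
\begin{equation}\label{bh}
\begin{gathered}
ds^2=2r\,dv\,dr-r(r-M)dv^2+r^2dx^2;\qquad e^{-4\alpha\phi}=r;\\
F=Q(v)\,dv\wedge dx;\qquad M_v-M_{xx}=4Q^2 .
\end{gathered}
\end{equation}

Choose constants $L>0$ and $0<|\omega|<1$, and let
$\Gamma=(1-\omega^2)^{-1/2}$. Define $T$ and $\theta$ by
\begin{equation}
v=\Gamma(T-\omega L\theta);\qquad x=\Gamma(L\theta-\omega T),
\end{equation}
so that $T=\Gamma(v+\omega x)$. Let $Q(v)$ be any smooth function without
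zeros and with period $2\pi L\Gamma|\omega|$. The average over $\theta$ is
written $\av{\ }$. We take
\begin{equation}\label{Msol}
M=M_*+aT+G(v);\qquad a=\frac{4\av{Q^2}}{\Gamma};\qquad
G_v=4\left(Q^2-\av{Q^2}\right).
\end{equation}
The function $G$ is periodic, and we fix it by $\min G=0$. The constant $M_*$
is chosen with $M_*\geq4\av{Q^2}$. In the coordinates $(v,x)$,
\begin{equation}\label{dM}
M_v=4Q^2;\qquad M_x=4\omega\av{Q^2};\qquad M_{xx}=0,
\end{equation}
so the field equations hold. All fields have period $2\pi$ in $\theta$, and we
identify $\theta$ with $\theta+2\pi$. The solution becomes
\begin{equation}\label{final}
\begin{gathered}
ds^2=r^2(-dT^2+L^2d\theta^2)+2r\,dr\,dv+rM\,dv^2;\\
dv=\Gamma(dT-\omega L\,d\theta);\qquad e^{-4\alpha\phi}=r;\qquad
\Psi=Q\,dv .
\end{gathered}
\end{equation}
It is smooth for all $r>0$, and it is circularly symmetric when $Q$ is
constant. Its conserved electric charge is
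\begin{equation}
Q_e=-\Gamma\omega L\av{Q}\neq0 .
\end{equation}

\subsection{Causal Structure}

We consider the region $T\geq0$, where $M\geq M_*$. The trace of
equation(\ref{ein}) gives
\begin{equation}
R=-\frac{2}{r^2}-\frac{M}{r^3}.
\end{equation}
There is a curvature singularity at $r=0$. By the asymptotic region we mean
$r/M\to\infty$. There $R\to0$, and the metric approaches the one with $M=0$.

For causal questions we may use
$$
\hat g=r^{-2}g=2dv\,dz-Hdv^2+dx^2;\qquad z=\ln r,\qquad H=1-\frac Mr .
$$
In this metric $|dT|^2=\Gamma^2-1$, $dT\cdot dz=\Gamma$ and $|dz|^2=H$. We
take the null vector $-\partial_r$ to be future directed. Let
\begin{equation}
t=T-2\Gamma\ln\left(1+\sqrt{r/M_*}\right).
\end{equation}
This function increases along $-\partial_r$, and
\begin{equation}\label{time}
|dt|^2=-1-\frac{\Gamma^2(M-M_*)}{(\sqrt{M_*}+\sqrt r\,)^2}\leq-1 .
\end{equation}
Hence $t$ increases along every future directed causal curve, and the region
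contains no closed causal curves. The set $t\geq0$ lies inside $T>0$.

We show next that the set $t\geq0$ is determined by the smooth data on $t=0$.
Follow a causal curve to the past from a point with $t=t_1\geq0$ and $r=r_1$.
The surfaces of constant $r<M_*$ are spacelike, with $r$ decreasing to the
future. So the curve stays in $r\geq\min(r_1,M_*)$. On that set, for
$0\leq t\leq t_1$, the ratio $M/r$ is bounded. The components of $\hat g$ and
of its inverse in the coordinates $(t,z,\theta)$ are then bounded. With
equation(\ref{time}) this bounds $dz/dt$ and $d\theta/dt$ along the curve.
The curve therefore stays in a compact set, and if it is inextendible it
reaches $t=0$. In particular no singularity is visible in the development of
these data.

To locate the horizon, let $\Delta=r-M_*-aT$. On the surface $\Delta=0$ we
have $a\Gamma\leq M_*\leq r\leq M$, so
\begin{equation}
|d\Delta|^2=r(r-M)-2a\Gamma r+a^2\Gamma^2\omega^2<0 .
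\end{equation}
This surface is spacelike, and $\Delta$ decreases along $-\partial_r$. No
future directed causal curve can therefore leave the region $\Delta\leq0$, in
which $r/M\leq1$.

On the other hand, the curves of constant $x$ with $dr/dv=(r-M)/2$ are null
and future directed. Along them
\begin{equation}
\frac{d}{dv}(r-M)=\frac{r-M}{2}-4Q^2 .
\end{equation}
If $r-M>8\max Q^2$ initially, then $r$ grows exponentially in $v$ while $M$
grows linearly, and the curve reaches the asymptotic region. Hence there is an
event horizon, and it lies in the smooth region
\begin{equation}
M_*+aT\;\leq\;r\;\leq\;M+8\max Q^2 .
\end{equation}
The solution is a black hole, with the singularity behind its horizon.

\subsection{Quasilocal Mass and Angular Momentum}

We follow Brown {\it et al.} \cite{by}. A surface of constant $r>M$ has the
induced metric $h_{ab}dx^adx^b=r^2(-Hdv^2+dx^2)$. The components of its
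extrinsic curvature are
\begin{equation}
K_{vv}=-\frac{H(2r-M)+M_v}{2\sqrt H};\qquad
K_{vx}=-\frac{M_x}{2\sqrt H};\qquad K_{xx}=r\sqrt H .
\end{equation}
The surface stress tensor is
\begin{equation}
S_{ab}=2(Kh_{ab}-K_{ab})-\frac2r\,h_{ab},
\end{equation}
where the last term makes it vanish for the reference solution $M=Q=0$. We let
$r\to\infty$ at fixed advanced time $T$. The components have the finite limits
\begin{equation}
S_{vv}\to M;\qquad S_{vx}\to M_x;\qquad S_{xx}\to M_v .
\end{equation}
On a circle of constant $T$, the unit normal within the surface tends to
$r^{-1}\partial_T$, and the length element to $rL\,d\theta$. Also
$\partial_T=\Gamma(\partial_v-\omega\partial_x)$ and
$\partial_\theta=\Gamma L(\partial_x-\omega\partial_v)$. The mass and the
angular momentum are therefore
$$
{\cal M}=L\oint S_{TT}\,d\theta
=2\pi L\Gamma^2\av{M-2\omega M_x+\omega^2M_v},
$$
$$
J=-L\oint S_{T\theta}\,d\theta
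=2\pi L^2\Gamma^2\av{\omega M-(1+\omega^2)M_x+\omega M_v}.
$$
With equations(\ref{Msol}) and (\ref{dM}),
\begin{equation}
{\cal M}=2\pi L\Gamma^2\left(M_*+aT+\av{G}-4\omega^2\av{Q^2}\right);\qquad
J=\omega L{\cal M}.
\end{equation}
Both are finite at every $T\geq0$, and $0<|J|<L{\cal M}$.

The black hole absorbs electromagnetic radiation at the constant rate
$d{\cal M}/dT=8\pi L\Gamma\av{Q^2}$. Since the influx never stops, the total
energy that will eventually fall in is infinite. It is the mass at each
advanced time which is finite. Also, $M$ becomes negative if the solution is
continued far enough to the past. The black hole should thus be understood as
the future development of the data on $t=0$.

\subsection{The Relation with Stationary Black Holes}

For $Q\to0$ the function $M$ is constant, and (\ref{final}) reduces to a
spinning neutral black hole of Chan and Mann \cite{cm}. Locally $\hat g$ is
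then the product of a line with the two dimensional string black hole
\cite{wit}.

For $Q_e\neq0$ the time dependence cannot be avoided, whatever the couplings.
Let ${\cal H}$ be a null surface of zero expansion, for example a Killing
horizon, in a smooth solution with $F^2=0$. Let $\xi$ be its null normal. In
2+1 dimensions a null surface has no shear, so the Raychaudhuri equation gives
$R_{\mu\nu}\xi^\mu\xi^\nu=0$. By equation(\ref{ein}),
\begin{equation}
\frac{\gamma}{2}(\xi^\mu\nabla_\mu\phi)^2+\frac2Z(\xi^\mu\Psi_\mu)^2=0 .
\end{equation}
Thus $\Psi$ is orthogonal to $\xi$. Since $\Psi$ is null or zero, it is a
multiple of $\xi$, and it vanishes on every vector tangent to ${\cal H}$. As
$\Psi$ is closed, $Q_e=0$ for every curve homologous to a closed section of
${\cal H}$.

So no self dual solution has a regular Killing horizon which encloses charge.
This accounts for the absence of horizons in \cite{fer}. With $\alpha=\beta=0$
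and constant $\phi$, it agrees with the findings of \cite{clem2,maeda}.

\section{Conclusions}

We have classified the self dual solutions of the action (\ref{action})
locally, for all $\alpha$, $\beta$, $\Lambda$ and $\gamma>0$, without assuming
a Killing vector or a form for the dilaton. The non-expanding solutions follow
by quadratures from the ordinary differential equations of a domain wall, and
they include the solutions of \cite{fer}. The expanding solutions form six
families. Their radial dependence is explicit, and what remains is a set of
ordinary differential equations, a linear heat equation, or, in family IV, one
equation of Robinson-Trautman type.

A charged self dual black hole cannot be stationary. Time dependent ones do
exist for the couplings (\ref{coup}). They rotate, contain an arbitrary
periodic function, have no closed causal curves to the future of their initial
surface, and have finite mass and angular momentum at each advanced time.

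We have not classified the global identifications of the other families. It is
natural to ask whether travelling wave solutions of family IV also give
charged black holes. The reduction in section 2 can be repeated for other
potentials, so the sum of two exponentials suggested in \cite{fer} could be
studied in the same way.

\end{document}
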